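\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\lam}{\ensuremath{\lambda}}
\newcommand{\Lamo}{\Lambda^{\!o}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\lo}{{\blam\omega}}
\newcommand{\bI}{\mathtt{I}}
\newcommand{\bK}{\mathtt{K}}
\newcommand{\bF}{\mathtt{F}}
\newcommand{\bY}{\mathtt{Y}}
\newcommand{\bE}{\mathtt{E}}
\newcommand{\bO}{\mathtt{O}}
\newcommand{\bW}{\mathtt{W}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\nx}{\mathsf{nx}}
\newcommand{\Tape}{\mathsf{Tape}}
\newcommand{\Sw}{\mathsf{Sw}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\lead}{\rightsquigarrow}
\newcommand{\cell}[1]{\langle #1\rangle}
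\newcommand{\rk}[1]{\lVert #1\rVert}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\title{Counting fixed points under the $\omega$-rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A \lam-theory has the \emph{fixed point property} if every closed term has either one or infinitely many closed fixed points. It has the \emph{range property} if every closed term takes either one or infinitely many values on closed arguments. The first property fails in all consistent sensible theories, and the second holds in all recursively enumerable ones. Neither result applies to $\lo$, the pure \lam-calculus with the $\omega$-rule.

We settle both questions for $\lo$ in the negative. For every $k\ge1$ there is a combinator with exactly $k$ fixed points, and a combinator with exactly $k$ values. More generally, the kernels of definable maps are precisely the $\Pi^1_1$ equivalence relations containing $\lo$.

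All the examples come from a single term that reads a stream of identifications and performs those whose guard is a provable equation. Fixed points are kept apart by arranging that each guard needs a deeper use of the $\omega$-rule than the fixed point equation it responds to.
\end{abstract}

\section*{Introduction}

Every term of the untyped \lam-calculus has a fixed point. A constant function has exactly one, and the identity has infinitely many. Intrigila and Biasone~\cite{IB00} asked which other numbers can occur, and showed that none can for a combinator having a fixed point in normal form. For $\beta$-conversion their question is Problem~25 of the TLCA list~\cite{TLCA}.

The answer depends on the \lam-theory in which fixed points are counted. Intrigila and Statman~\cite{IS17} constructed a recursively enumerable (r.e.) theory where the number is always one or infinite, and two non-r.e.\ theories where it can be two. Manzonetto, Polonsky, Saurin and Simonsen~\cite{MPSS19} then proved that this dichotomy, called the \emph{fixed point property}, fails in every consistent sensible theory, that is, whenever all unsolvable terms are equated.

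The \emph{range property} is an older dichotomy of the same kind, for values instead of fixed points. It holds in all r.e.\ theories and in all theories containing the equality $\cB$ of B\"ohm trees~\cite[\S20.2]{Bare}. Barendregt conjectured that it also holds in the least sensible theory $\cH$. Polonsky~\cite{Pol12} refuted this, by a construction that applies to some other sensible theories too.

Among the classical theories that form Barendregt's kite~\cite[Thm.~17.4.16]{Bare}, exactly one is neither r.e.\ nor sensible, and it escapes all these results. It is the theory $\lo$ generated by the \emph{$\omega$-rule}, which equates two terms as soon as they agree on all closed arguments. This theory is $\Pi^1_1$-complete~\cite{IS09}, so the recursion-theoretic proof of the range property is unavailable. It also distinguishes infinitely many unsolvables, so the sensible counterexamples do not carry over. We prove that both properties fail in $\lo$, and that every positive finite number of fixed points, or of values, does occur (Theorem~\ref{thm:fix} and Corollary~\ref{cor:range}).

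One of our lemmas draws on the refutation of Sall\'e's conjecture by Intrigila, Manzonetto and Polonsky~\cite{IMP19}. They route infinitely many local changes of a term through one stream, which an interpreter consumes without testing its entries. The $\omega$-rule then handles all the entries at once, because each closed argument can be made to involve only finitely many of them. Lemma~\ref{lem:stream} adapts this finite cut to streams of \emph{identifications} in place of streams of $\eta$-expansions. The argument has four steps.
\begin{enumerate}
\item We stratify $\lo$ into theories $\cT_\alpha$ by the nesting depth $\alpha$ of the $\omega$-rule. We show that a term iterating a map forever remembers, in each $\cT_\alpha$, exactly the tail of the orbit it runs through (Proposition~\ref{prop:orbit}).
\item From two such terms we build a combinator $\Xi$. It reads a stream whose $n$-th entry says ``identify $a_n$ with $b_n$, provided that $g_n=h_n$'', and it identifies nothing else (Proposition~\ref{prop:kernel}). With the $\omega$-rule, $\Xi$ compresses a stream of equations into one equation (Lemma~\ref{lem:stream}). This already refutes the range property.
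\item We define a combinator with $k$ designated fixed points $B_0,\dots,B_{k-1}$ that identifies every further fixed point $M$ with $B_0$. The guard for $M$ becomes provable only at a level strictly above the one where $M$ becomes a fixed point (Lemma~\ref{lem:table}).
\item The difficulty is that these identifications might merge the $B_i$ as well. We show that a term equal to $B_i$ leads, through finitely many layers of $\Xi$, to an explicit copy of $B_i$ (Proposition~\ref{prop:trace}). Following this path turns any unwanted equation into one of a lower level (Proposition~\ref{prop:distinct}).
\end{enumerate}

\subsection*{Discussion}
The term $\Xi$ is a variant of the terms by which Plotkin~\cite{Plo74} separated $\lo$ from $\beta\eta$-conversion. Statman and Barendregt~\cite{SB99} used Plotkin terms to realize r.e.\ partitions as kernels modulo $\beta$-conversion, and Theorem~\ref{thm:kernels} is the counterpart of their result for $\lo$. Sending an argument through an infinite sequence of maps, so that only eventual equality matters, is also the principle of Polonsky's counterexample.

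We owe three things to Intrigila and Statman~\cite{IS09}: their completeness theorem, which we use as a black box; the use of Plotkin terms as universal quantifiers, of which Lemma~\ref{lem:stream} is a version; and the replacement of head occurrences by premises of the $\omega$-rule, which underlies Lemma~\ref{lem:transfer}. We do not need their canonical proofs.

Our results concern $\lo$. They do not decide the question of Intrigila and Biasone for $\beta$- or $\beta\eta$-conversion.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:loops} studies looping terms under the $\omega$-rule, and Section~\ref{sec:xi} constructs $\Xi$. Ranges are treated in Section~\ref{sec:range} and fixed points in Section~\ref{sec:fix}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Lambda Calculus}
We follow~\cite{Bare}. The set of closed terms, or \emph{combinators}, is $\Lamo$, and $M_0,M_1,\dots$ is a fixed effective enumeration of it. We write $\equiv$ for syntactic identity and $\red$ for multistep $\beta\eta$-reduction. \emph{Normal} means $\beta\eta$-normal. \emph{Weak head reduction} consists of the steps $(\lam x.P)Q\vec R\to_w P[Q/x]\vec R$. We use the combinators
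\[
\bI\equiv\lam x.x,\qquad \bK\equiv\lam xy.x,\qquad \bF\equiv\lam xy.y,\qquad \Omega\equiv(\lam x.xx)(\lam x.xx),
\]
a fixed point combinator $\bY$, the Church numerals $\mathrm c_n$, and a self-interpreter $\bE$ satisfying $\bE\,\mathrm c_{\#M}=_\beta M$ for every closed $M$ with code $\#M$. The term $MN^{\sim m}$ is $M$ applied to $m$ copies of $N$, and $f^rt$ is $f(\cdots(ft))$ with $r$ copies of $f$.

Tuples are encoded as $[N_1,\dots,N_n]\equiv\lam y.yN_1\cdots N_n$. The projections for pairs are written $(M)_1\equiv M\bK$ and $(M)_2\equiv M\bF$. A word in the subscript is read from left to right: for instance, $(M)_{2^r1}$ means $r$ second projections followed by a first one. A \emph{stream} for $N_0,N_1,\dots$ is a term $S$ with $(S)_{2^n1}=_\beta N_n$ for all $n$.

\begin{defi}
Let $\cT$ be a \lam-theory and $F\in\Lamo$. The \emph{values} of $F$ in $\cT$ are the $\cT$-classes of the terms $FM$ with $M\in\Lamo$. Its \emph{fixed points} are the $\cT$-classes of those $M\in\Lamo$ such that $FM=_\cT M$. Its \emph{kernel} is the relation $\{(M,N)\in(\Lamo)^2 : FM=_\cT FN\}$.
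\end{defi}

\subsection{The Omega Rule and its Levels}
The theory $\lo$ is the least \lam-theory in which $U=V$ holds whenever $UP=VP$ holds for all $P\in\Lamo$. It contains $\eta$-conversion, and it is enough to require the rule for closed $U,V$~\cite[\S4.1]{Bare}.

\begin{defi}
For an ordinal $\alpha$, put $\cT_{<\alpha}=\bigcup_{\gamma<\alpha}\cT_\gamma$. An \emph{$\alpha$-pair} is a pair $(U,V)$ of closed abstractions such that $UP=VP$ belongs to $\cT_{<\alpha}$ for every $P\in\Lamo$. We let $\cT_\alpha$ be the least \lam-theory that contains $\eta$-conversion and equates the two members of each $\alpha$-pair.

Equality in these theories is written $=_\alpha$ and $=_{<\alpha}$. The \emph{rank} $\rk{M=N}$ is the least $\alpha$ such that $M=_\alpha N$. If there is none, the rank is $\infty$, which we place above all ordinals.
\end{defi}

Thus $=_0$ is $\beta\eta$-conversion, the sequence $(\cT_\alpha)$ is increasing, and $\cT_{<\alpha}$ is a \lam-theory for $\alpha>0$. By $\eta$-expansion, the restriction to abstractions is harmless. Hence $\cT_\alpha=\lo$ for all large $\alpha$, and whatever we prove for every level applies to $\lo$.

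The next lemma is well known. We derive it from~\cite{IMP19}.

\begin{lem}\label{lem:nf}
Suppose that $M=_\lo N$. If $N$ is normal then $M\red N$, and if $N$ is solvable then so is $M$.
\end{lem}
\begin{proof}
Morris's theory $\cH^+$ satisfies the $\omega$-rule~\cite{IMP19}, so $\lo\subseteq\cH^+\subseteq\cH^*$. Equality in $\cH^*$ preserves solvability, and equality in $\cH^+$ preserves the existence of a normal form. By B\"ohm's theorem, a consistent theory cannot equate distinct normal terms.
\end{proof}

We also quote the following two results.

\begin{thm}[Intrigila and Statman~\cite{IS09}]\label{thm:IS}
The set of closed equations of $\lo$ is $\Pi^1_1$-complete. That is, it is $\Pi^1_1$, and for each $\Pi^1_1$ set $R\subseteq\nat$ there is a total computable map $n\mapsto(g_n,h_n)\in(\Lamo)^2$ such that $n\in R$ if and only if $g_n=_\lo h_n$.
\end{thm}

\begin{thm}[Stage comparison]\label{thm:stage}
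The relation $\rk{M=N}<\rk{M'=N'}$ is $\Pi^1_1$ in the codes of the four terms.
\end{thm}

The latter is an instance of~\cite[Thm.~2A.2]{Mos74}, since the $\cT_\alpha$ are the stages of a positive arithmetical induction.

\section{Looping Terms under the Omega Rule}\label{sec:loops}

B\"ohm trees say nothing about the terms we are going to use, since these are unsolvable. We study them through weak head reduction. To absorb $\eta$-expansions, we allow terms to be padded with copies of $\bI$.

\begin{nota}
We write $X\approx_\alpha Y$ if $X\bI^{\sim m}=_\alpha Y\bI^{\sim m'}$ for some $m,m'$, and similarly for $\approx_{<\alpha}$. The equivalence relation $\approx_0$ is written $\approx$. We write $X\lead Y$ if $X\bI^{\sim m}\red Y\bI^{\sim m'}$ for some $m,m'$.
\end{nota}

\subsection{Two Lemmas on Reduction}

\begin{lem}\label{lem:spine}
If $X\red X_0X_1\cdots X_n$, then for some $m$ we have
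\[
X\bI^{\sim m}\red_w Y_0Y_1\cdots Y_nR_1\cdots R_m\qquad\text{with } Y_i\red X_i\text{ and }R_j\red\bI.
\]
\end{lem}
\begin{proof}
By $\eta$-postponement, $X\red_\beta X'\red_\eta X_0\cdots X_n$. We claim that, for every sufficiently long sequence $\vec A$, we have $X'\vec A\red_\beta Y_0\cdots Y_n\vec A'$ with $Y_i\red X_i$ and $A'_j\red A_j$. We argue by induction on the size of $X'$, for all $n$ at once. The case $n=0$ is trivial, so let $n>0$.

If $X'\equiv PQ$, then $P\red_\eta X_0\cdots X_{n-1}$ and $Q\red_\eta X_n$. Apply the induction hypothesis to $P$ and the sequence $Q,\vec A$.

If $X'\equiv\lam x.P$, the outer abstraction is eventually removed by an $\eta$-step. Hence $P\red_\eta X_0\cdots X_nx$, where $x$ is not free in the $X_i$ and may be assumed not free in $\vec A$. Apply the induction hypothesis to $P$ and $A_2,A_3,\dots$, then substitute $A_1$ for $x$.

Now take copies of $\bI$ for $\vec A$. By standardization, a term that $\beta$-reduces to $Z_0\cdots Z_l$ weak head reduces to some $Z'_0\cdots Z'_l$ with $Z'_i\red_\beta Z_i$. The lemma follows.
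\end{proof}

\begin{defi}
A \emph{loop with body $G$} is a term $L\equiv ZZ$, with $Z$ closed and normal, whose contractum is $G[L/y]$. Here $G$ has no free variable other than $y$. We set $G^{[0]}\equiv y$ and $G^{[r+1]}\equiv G[G^{[r]}/y]$.
\end{defi}

\begin{lem}\label{lem:unfold}
Let $L$ be a loop with body $G$, and let $X=_0E[L/y]$. There are $r\ge1$ and a term $E'=_0E[G^{[r]}/y]$, with no free variables other than those of $E$, such that $X\red E'[L/y]$.
\end{lem}
\begin{proof}
By confluence we may assume that $E[L/y]\red X$. Take fresh variables $y_0,y_1,\dots$ Since $L$ is an application of two closed normal terms, each redex of a term $D[L/\vec y\,]$ is either a redex of $D$ or one of the substituted copies of $L$. So the reduction lifts to a reduction from $E[y_0/y]$ to some $D$ with $D[L/\vec y\,]\equiv X$, using $\beta\eta$-steps and the rules $y_i\to G[y_{i+1}/y]$.

Let $r$ exceed all the indices used, and substitute $G^{[r-i]}$ for each $y_i$. The additional steps become identities, so $D$ becomes a reduct $E'$ of $E[G^{[r]}/y]$. Finally $X\red E'[L/y]$, because $L\red G^{[j]}[L/y]$ for every $j$.
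\end{proof}

\subsection{Lowering the Level}
For a term $C$ with no free variable other than $z$, write $C(U)$ for $C[U/z]$. On closed terms, $=_\gamma$ is the equivalence relation generated by $=_0$ and by the replacements of $C(U)$ by $C(V)$, where $(U,V)$ is a $\gamma$-pair. Indeed, the intermediate terms of a conversion can be closed by substituting $\bI$ for their free variables. Note that $(V,U)$ is a $\gamma$-pair whenever $(U,V)$ is.

A finite weak head reduction applies $U$ to finitely many closed arguments. On these, $U$ and $V$ agree at a lower level.

\begin{lem}\label{lem:transfer}
Let $(U,V)$ be a $\gamma$-pair, $L$ a loop and $n\ge0$. If $C(U)\lead LP_1\cdots P_n$, then there are $C_1,\dots,C_n$ such that
\[
C_i(U)\red P_i\qquad\text{and}\qquad C(V)\approx_{<\gamma}L\,C_1(V)\cdots C_n(V).
\]
\end{lem}
\begin{proof}
Let $L\equiv ZZ$. By Lemma~\ref{lem:spine}, for some $m$ there is a reduction
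\[
C(U)\bI^{\sim m}\red_w YY'Y_1\cdots Y_n\vec R\qquad\text{with } Y,Y'\red Z,\quad Y_i\red P_i,\quad R_j\red\bI.
\]
We show that each term of this reduction has the form $D(U)$ with $D(V)=_{<\gamma}C(V)\bI^{\sim m}$. Initially $D\equiv C\bI^{\sim m}$. If $D$ has a weak head redex, we contract it. Otherwise $D\equiv zQ\vec A$. Writing $U\equiv\lam x.U_0$, we pass to $D'\equiv U_0[Q/x]\vec A$. Then $D(U)\to_wD'(U)$ and, since $Q(V)$ is closed,
\[
D(V)\equiv V\,Q(V)\,\vec A(V)=_{<\gamma}U\,Q(V)\,\vec A(V)\to_w D'(V).
\]
As $U$ is an abstraction, the last $D$ splits into an application of components corresponding to $Y,Y',Y_1,\dots,Y_n,\vec R$. Let $C_i$ be the component corresponding to $Y_i$. For any other component $C'$, the term $C'(U)$ reduces to $Z$ or to $\bI$. Since $C'(U)=_\lo C'(V)$, the term $C'(V)$ has the same normal form, by Lemma~\ref{lem:nf}.
\end{proof}

\subsection{Orbit Terms}

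\begin{defi}
Let $f\equiv\lam x.f^\circ$ be closed, where $f^\circ$ is a normal abstraction. We put
\[
\bW_f\equiv\lam wx.ww f^\circ\qquad\text{and}\qquad\bO_f\equiv\bW_f\bW_f.
\]
\end{defi}

The term $\bO_f$ is a loop with body $\lam x.yf^\circ$. It is unsolvable, and it satisfies $\bO_ft=_0\bO_f(ft)$.

\begin{lem}\label{lem:orbit0}
For all terms $X,t,u$:
\begin{enumerate}[label=(\roman*)]
\item if $X\approx\bO_ft$, then $X\lead\bO_ft'$ for some $t'$ and $r$ such that $t'=_0f^rt$;
\item if $\bO_ft\approx\bO_fu$, then $f^it=_0f^ju$ for some $i,j$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $X\bI^{\sim m}=_0\bO_ft\,\bI^{\sim m'}$. Apply Lemma~\ref{lem:unfold} to $E\equiv yt\,\bI^{\sim m'}$, with $y$ chosen fresh. We get $E'=_0y(f^rt)\bI^{\sim m'}$. By confluence, $E'\red yt'\,\bI^{\sim m'}$ for some reduct $t'$ of $f^rt$.

(ii) By (i) and Lemma~\ref{lem:spine}, some $\bO_ft\,\bI^{\sim m}$ has a weak head reduct $Y_0Y_1Y_2\vec R$ with $Y_0\red\bW_f$ and $Y_2=_0f^ju$. Every weak head reduct of this term has one of the forms
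\[
\bW_f\bW_f\,t_i\,\bI^{\sim m}\qquad\text{or}\qquad(\lam x.\bO_ff^\circ)\,t_i\,\bI^{\sim m},\qquad\text{where }t_i=_0f^it.
\]
All initial parts of these applications are unsolvable, except for the first $\bW_f$ in the first form. So $Y_0$ is that occurrence, and $Y_2\equiv t_i$.
\end{proof}

\begin{prop}\label{prop:orbit}
For $t,u\in\Lamo$ and every ordinal $\alpha$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\bO_ft=_\alpha\bO_fu$;
\item $\bO_ft\approx_\alpha\bO_fu$;
\item $f^it=_\alpha f^ju$ for some $i,j$.
\end{enumerate}
\end{prop}
\begin{proof}
Only (ii)$\Rightarrow$(iii) needs an argument. Call $v\in\Lamo$ \emph{good} if $f^it=_\alpha f^jv$ for some $i,j$. Goodness is invariant under $=_\alpha$, and $v$ is good exactly when $fv$ is. Let
\[
\cX=\{X\in\Lamo : X\approx\bO_fv\text{ for some good }v\}.
\]
This set is closed under $\approx$. We prove by induction on $\gamma\le\alpha$ that it is closed under $=_\gamma$.

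Let $(U,V)$ be a $\gamma$-pair with $C(U)\in\cX$. By Lemma~\ref{lem:orbit0}(i), $C(U)\lead\bO_fv$ for some good $v$. By Lemma~\ref{lem:transfer}, $C(V)\approx_{<\gamma}\bO_f\,C_1(V)$, where $C_1(V)=_\gamma C_1(U)\red v$. Thus $C_1(V)$ is good, and the induction hypothesis gives $C(V)\in\cX$.

Since $\bO_ft\in\cX$, condition (ii) yields $\bO_fu\in\cX$. By Lemma~\ref{lem:orbit0}(ii), $u$ is good.
\end{proof}

\section{Identifying Terms by Codes and Streams}\label{sec:xi}

We use two orbit terms. The first shifts a two-sided tape and performs one identification. The second walks along a stream and chains the identifications together.

\subsection{The Combinator $\Xi$}
A pair of streams can be read as a tape indexed by the integers. For any term $t$ and any $l\ge0$, define its \emph{cells} by
\[
t\cell{l}\equiv(t)_{22^l1},\qquad t\cell{-l-1}\equiv(t)_{12^l1}.
\]
The \emph{shift} $\sh\equiv\lam x.[\,[(x)_{21},(x)_1],(x)_{22}]$ satisfies, for every term $t$ and every integer $l$,
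\begin{equation}\label{eq:shift}
(\sh\,t)\cell{l}=_0t\cell{l+1}.
\end{equation}
Consider the tape $\cdots q\,q\,x\,p\,p\cdots$. The choices $x=p$ and $x=q$ give tapes that differ by a shift, so $\bO_\sh$ identifies them. We make this identification conditional by attaching a tag to each cell.

\begin{defi}
Writing $e^{(j)}$ for $e(\lam x_1\dots x_5.x_j)$, we define
\begin{align*}
\Tape(e,x)&\equiv[\,e^{(4)},[\,[e^{(3)},x],e^{(5)}]\,], &
\Sw(e,x)&\equiv e^{(2)}e^{(2)}\,\Tape(e,x),\\
\nx&\equiv\lam s.[\,(s)_{12},\Sw((s)_{11},(s)_2)\,], &
\Xi&\equiv\lam sx.\bO_\nx[s,x].
\end{align*}
\end{defi}

The field $e^{(2)}$ will hold $\bW_\sh$. Fetching it from the stream keeps $\nx$ normal.

\begin{defi}\label{def:table}
A \emph{table} is a computable sequence of \emph{rows} $(a_n,b_n,g_n,h_n)\in(\Lamo)^4$. The equation $g_n=h_n$ is the \emph{guard} of row $n$. Given a table, put $D_0\equiv\bI$ and, recursively,
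\begin{gather*}
p_n\equiv[g_n,D_na_n],\qquad q_n\equiv[g_n,D_nb_n],\\
e_n\equiv[\,\mathrm c_n,\ \bW_\sh,\ h_n,\ \bY(\lam r.[q_n,r]),\ \bY(\lam r.[p_n,r])\,],\qquad
D_{n+1}\equiv\lam x.\Sw(e_n,D_nx).
\end{gather*}
The \emph{stream of the table} is the stream $S$ for $e_0,e_1,\dots$ obtained by \lam-defining $n\mapsto\#e_n$ and applying $\bE$. Its tails are $S_n\equiv(S)_{2^n}$.
\end{defi}

The term $S$ is computed from an index of the table, and this computation returns a closed term even for the index of a partial function. Direct calculation gives
\begin{equation}\label{eq:run}
\nx^n[S,x]=_0[S_n,D_nx],\qquad D_{n+1}x=_0\bO_\sh\,\Tape(e_n,D_nx).
\end{equation}
Up to $=_0$, cell $0$ of $\Tape(e_n,x)$ is $[h_n,x]$, its positive cells are $p_n$, and its negative cells are $q_n$. Because of the numerals, $S_m=_\lo S_n$ holds only if $m=n$.

We shall also meet states whose first component is merely equal to a tail of $S$ at some level.

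\begin{lem}\label{lem:step}
Let $s$ be a possibly open term with $(s)_1=_\alpha S_n$. Then $(\nx\,s)_1=_\alpha S_{n+1}$, and $(\nx\,s)_2=_0\bO_\sh t$ for a term $t$ such that $(t\cell0)_1=_\alpha h_n$ and $(t\cell0)_2=_0(s)_2$.
\end{lem}
\begin{proof}
The term $e\equiv(s)_{11}$ satisfies $e=_\alpha e_n$. So $e^{(3)}=_\alpha h_n$ and, by Lemma~\ref{lem:nf}, $e^{(2)}\red\bW_\sh$. Take $t\equiv\Tape(e,(s)_2)$.
\end{proof}

\begin{prop}\label{prop:kernel}
Let $S$ be the stream of a table. The kernel of $\Xi S$ in $\cT_\alpha$ is the equivalence relation on $\Lamo$ generated by $=_\alpha$ and by the pairs $(a_n,b_n)$ such that $g_n=_\alpha h_n$.
\end{prop}
\begin{proof}
Fix $n$ and $x,x'\in\Lamo$, and put $t\equiv\Tape(e_n,x)$ and $t'\equiv\Tape(e_n,x')$. We claim that $\bO_\sh t=_\alpha\bO_\sh t'$ holds exactly in the following cases:
\begin{itemize}
\item $x=_\alpha x'$;
\item $g_n=_\alpha h_n$, and $x,x'$ are equal in $\cT_\alpha$ to $D_na_n,D_nb_n$, in some order.
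\end{itemize}
The first condition is clearly sufficient. For the second, assume that $x=_\alpha D_na_n$ and $x'=_\alpha D_nb_n$. Put $Q\equiv e_n^{(4)}$ and $P\equiv e_n^{(5)}$. Then
\[
\sh\,t'=_\alpha[[q_n,Q],P]=_0[Q,P]=_0[Q,[p_n,P]]=_\alpha t.
\]
Conversely, Proposition~\ref{prop:orbit} and~\eqref{eq:shift} provide $i,j$ such that $t\cell{l+i}=_\alpha t'\cell{l+j}$ for all integers $l$. If $i=j$, cell $0$ gives $x=_\alpha x'$. If $i<j$, the choices $l=-i$ and $l=-j$ give $[h_n,x]=_\alpha p_n$ and $q_n=_\alpha[h_n,x']$, which is the second case. The case $i>j$ is symmetric, and the claim is proved.

By induction on $n$, the kernel of $D_n$ in $\cT_\alpha$ is therefore generated by $=_\alpha$ and the pairs $(a_m,b_m)$ with $m<n$ and $g_m=_\alpha h_m$. By Proposition~\ref{prop:orbit} and~\eqref{eq:run}, $\Xi SM=_\alpha\Xi SN$ holds if and only if $[S_i,D_iM]=_\alpha[S_j,D_jN]$ for some $i,j$. This forces $i=j$, so the kernel of $\Xi S$ is the union of the kernels of the $D_n$.
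\end{proof}

\subsection{Collapsing a Stream of Equations}
In~\cite{IMP19}, a closed argument cuts a stream after finitely many entries by becoming unsolvable. That mechanism requires a sensible theory. Here the cut occurs at the position of the argument in the enumeration of $\Lamo$.

\begin{lem}\label{lem:stream}
From an index of a computable sequence of closed equations $u_n=v_n$ one can compute $G,H\in\Lamo$ such that:
\begin{enumerate}[label=(\roman*)]
\item if $u_n=_{<\alpha}v_n$ for all $n$, then $G=_\alpha H$;
\item if $G=_\lo H$, then $u_n=_\lo v_n$ for all $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S$ be the stream of the table
\[
a_n\equiv[M_n,\bK],\quad b_n\equiv[M_n,\bF],\quad g_n\equiv[u_0,\dots,u_n],\quad h_n\equiv[v_0,\dots,v_n].
\]
Put $G\equiv\lam y.\Xi S[y,\bK]$ and $H\equiv\lam y.\Xi S[y,\bF]$.

(i) Each guard holds at some level below $\alpha$. By Proposition~\ref{prop:kernel}, $GM_n=_{<\alpha}HM_n$ for all $n$, so $(G,H)$ is an $\alpha$-pair.

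(ii) Suppose that $u_m\ne_\lo v_m$. Then the guards of all rows $n\ge m$ fail. Choose a numeral $P$ that differs in $\lo$ from $M_0,\dots,M_{m-1}$. By Proposition~\ref{prop:kernel}, the class of $[P,\bK]$ in the kernel of $\Xi S$ is just its $\lo$-class. Hence $GP\ne_\lo HP$.
\end{proof}

\begin{cor}\label{cor:unsolv}
From $M\in\Lamo$ one can compute $G_M,H_M\in\Lamo$ such that $G_M=_1H_M$ if $M$ is unsolvable, and $G_M\ne_\lo H_M$ otherwise. Moreover, one of these equations has rank exactly~$1$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:stream} with $u_n\equiv\bK$. Let $v_n$ be $\bF$ if the head reduction of $M$ stops within $n$ steps, and $\bK$ otherwise. If no equation $G_M=H_M$ had rank $1$, unsolvability of $M$ would be equivalent to $G_M=_0H_M$, and hence would be r.e.
\end{proof}

The last assertion is Plotkin's theorem~\cite{Plo74}.

\section{The Range Property Fails for $\lo$}\label{sec:range}

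We now use the equations of Corollary~\ref{cor:unsolv} as guards. A single layer of the $\omega$-rule is enough for a counterexample.

\begin{thm}\label{thm:two}
There is a combinator whose kernel in every $\cT_\alpha$ with $\alpha\ge1$, and in particular in $\lo$, has exactly two classes: the solvable and the unsolvable closed terms.
\end{thm}
\begin{proof}
The solvable terms form an r.e.\ set. So there is a table consisting of the rows $(M,\bI,\bI,\bI)$ for solvable $M\in\Lamo$ and the rows $(M,\Omega,G_M,H_M)$ for all $M\in\Lamo$. Let $S$ be its stream. By Proposition~\ref{prop:kernel} and Corollary~\ref{cor:unsolv}, the kernel of $\Xi S$ is generated by $=_\alpha$, the pairs $(M,\bI)$ with $M$ solvable, and the pairs $(M,\Omega)$ with $M$ unsolvable. All these generators preserve solvability, by Lemma~\ref{lem:nf}.
\end{proof}

With arbitrary guards we obtain a description of all kernels.

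\begin{thm}\label{thm:kernels}
An equivalence relation $\sim$ on $\Lamo$ is the kernel of a combinator in $\lo$ if and only if it is $\Pi^1_1$ and contains $=_\lo$.
\end{thm}
\begin{proof}
The conditions are necessary because $\lo$ is a $\Pi^1_1$ congruence. Conversely, let $(a_n,b_n)$ enumerate $(\Lamo)^2$. Theorem~\ref{thm:IS} provides guards with $g_n=_\lo h_n$ if and only if $a_n\sim b_n$. Now apply Proposition~\ref{prop:kernel}.
\end{proof}

\begin{cor}\label{cor:range}
For every $k\ge1$, some combinator has exactly $k$ values in $\lo$.
\end{cor}
\begin{proof}
Partition $\Lamo$ into the $\lo$-classes of the numerals $\mathrm c_j$ with $j<k-1$, and one further class containing all other terms. By Lemma~\ref{lem:nf}, the $\lo$-class of a numeral is its $\beta\eta$-class. So this partition is arithmetical, and Theorem~\ref{thm:kernels} applies.
\end{proof}

\section{The Fixed Point Property Fails for $\lo$}\label{sec:fix}

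The combinator of Theorem~\ref{thm:two} has only one fixed point, since both its values are unsolvable. To obtain several, we need a partition that separates values of the very map realizing it. Throughout this section $k\ge2$ is fixed.

\subsection{The Construction}

\begin{lem}\label{lem:fixloop}
From $F\in\Lamo$ one can compute a loop with body $F'y$, where $F'$ is closed and $F'=_0F$.
\end{lem}
\begin{proof}
Replace every application $PQ$ in $F$ by $zPQ$, abstract the fresh variable $z$, and take the $\eta$-normal form. This gives a closed normal $N$ with $N\bI=_0F$. Put
\[
u\equiv\lam abc.b\,\bI,\qquad A\equiv\lam a.[u,N],\qquad Z\equiv\lam w.wA(ww).
\]
Then $Z$ is normal and $ZZ\to_\beta ZA(ZZ)$. Moreover $ZA=_0[u,N][u,N]=_0uuNN=_0N\bI$, so we can take $F'\equiv ZA$.
\end{proof}

By Corollary~\ref{cor:unsolv}, there is a closed equation $G=H$ of rank $1$. For $j<k$, let $\tau_j$ be the tuple of $j$ copies of $G$ followed by $k-j$ copies of $H$. Then
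\begin{equation}\label{eq:tags}
\tau_i=_1\tau_j\quad\text{and}\quad\tau_i\ne_0\tau_j\qquad\text{for }i\ne j.
\end{equation}
Given a closed term $S$, put $F_j\equiv\lam x.\Xi S[\tau_j,x]$, and let $B_j$ be the loop that Lemma~\ref{lem:fixloop} associates with $F_j$. Thus
\begin{equation}\label{eq:B}
B_j=_0\Xi S[\tau_j,B_j]=_1F_0B_j.
\end{equation}
Finally, let $\rho_n=\rk{F_0M_n=M_n}$.

\begin{lem}\label{lem:table}
There is a table whose stream $S$ gives $a_n\equiv[\tau_0,M_n]$ and $b_n\equiv[\tau_0,B_0]$, and whose guards satisfy the following:
\begin{enumerate}[label=(\roman*)]
\item if $g_n=_\alpha h_n$, then $\rho_n<\alpha$, and $\rho_n<\rk{M_n=B_j}$ for all $j<k$;
\item if $F_0M_n=_\lo M_n$ and $M_n\ne_\lo B_j$ for all $j<k$, then $g_n=_\lo h_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\varphi_d$ be the partial computable function of index $d$. Treating $d$ as the index of a table, we can compute closed terms $S^d$, $F_j^d$ and $B_j^d$ as above, whether or not $\varphi_d$ is total. Let $R(d,n)$ say that $\varphi_d(n)$ is defined and codes a row $(a,b,g,h)$, and that
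\[
\rk{F^d_0M_n=M_n}<\rk{g=h}\qquad\text{and}\qquad\rk{F^d_0M_n=M_n}<\rk{M_n=B^d_j}\ \text{ for all }j<k.
\]
This relation is $\Pi^1_1$ by Theorem~\ref{thm:stage}. By Theorem~\ref{thm:IS}, it is equivalent to $g_{d,n}=_\lo h_{d,n}$ for a total computable family of closed equations. Kleene's recursion theorem gives an index $d$ such that, for all $n$, the value $\varphi_d(n)$ codes the row
\[
\bigl([\tau_0,M_n],\ [\tau_0,B_0^d],\ g_{d,n},\ h_{d,n}\bigr).
\]
In this table, $g_n=_\lo h_n$ holds exactly when $\rho_n$ is smaller than $\rk{g_n=h_n}$ and than every $\rk{M_n=B_j}$. This gives (i).

Under the hypotheses of (ii), $\rho_n$ is an ordinal and every $\rk{M_n=B_j}$ is $\infty$. If the guard failed, its rank would be $\infty$ too. Then $R(d,n)$ would be true and the guard would hold, a contradiction.
\end{proof}

We fix this table and its stream $S$ for the rest of the section.

\begin{cor}\label{cor:atmost}
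The fixed points of $F_0$ in $\lo$ are the classes of $B_0,\dots,B_{k-1}$.
\end{cor}
\begin{proof}
Each $B_j$ is a fixed point by~\eqref{eq:B}. Suppose that $M_n$ is a fixed point different from all of them. By Lemma~\ref{lem:table}(ii) and Proposition~\ref{prop:kernel},
\[
M_n=_\lo F_0M_n=_\lo F_0B_0=_\lo B_0,
\]
which is a contradiction.
\end{proof}

\subsection{Tracing a Loop through the Layers}
It remains to show that the $B_j$ are distinct. Proposition~\ref{prop:kernel} alone does not suffice: it explains an equation $B_i=B_0$ by an equation $B_i=M_n$ of the same level. We need to follow the loop $B_i$ itself.

Fix $i<k$ and an ordinal $\alpha$. Intuitively, a term lies in the set $\cP$ below if finitely many layers of $\Xi$ can be peeled off it to expose $B_i$, always entering a cell with the correct tag. The tags are compared at level $\alpha$, but the peeling takes place at level $0$.

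\begin{defi}\label{def:paths}
The sets $\cP,\cP_0,\cP_1,\dots\subseteq\Lamo$ are generated inductively by the following rules, in which $n\in\nat$ and $l$ is an integer.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item If $X\approx B_i$, then $X\in\cP$.
\item If $(X)_2\in\cP$, then $X\in\cP_0$.
\item If $X\approx\bO_\sh t$, $(t\cell l)_1=_\alpha h_n$ and $(t\cell l)_2\in\cP_n$, then $X\in\cP_{n+1}$.
\item If $X\approx\bO_\nx s$, $(s)_1=_\alpha S_n$ and $(s)_2\in\cP_n$, then $X\in\cP$.
\end{enumerate}
A derivation is \emph{strict} if it uses $\lead$ in place of $\approx$ throughout.
\end{defi}

All these sets are closed under $=_0$, and $\cP$ and the $\cP_{n+1}$ are closed under $\approx$. If $X'\red X$, then a strict derivation for $X$ yields a strict derivation of the same height for $X'$.

\begin{lem}\label{lem:strict}
Every member of $\cP$ or $\cP_n$ has a strict derivation of its membership.
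\end{lem}
\begin{proof}
In this proof, terms may have $y$ as a free variable. Call $E$ \emph{stable} in $\cP$ (respectively, in $\cP_n$) if, for every $E'=_0E$, the term $E'[B_i/y]$ belongs to that set by a strict derivation. We first show that (R2)--(R4) remain valid, for such terms, when membership is replaced by stability. For (R2) this is immediate.

For (R3), let $E'=_0E\approx\bO_\sh t$. By Lemma~\ref{lem:orbit0}(i), $E'\lead\bO_\sh t'$ with $t'=_0\sh^rt$. By~\eqref{eq:shift}, $t'\cell{l-r}=_0t\cell l$. After substituting $B_i$ for $y$, the strict rule (R3) applies to this cell.

For (R4), let $E'=_0E\approx\bO_\nx s$. Again $E'\lead\bO_\nx s'$ with $s'=_0\nx^rs$. Apply Lemma~\ref{lem:step} and the preceding case $r$ times. We find that $(s')_1=_\alpha S_{n+r}$ and that $(s')_2$ is stable in $\cP_{n+r}$. After substitution, the strict rule (R4) applies.

The variable $y$ is stable in $\cP$, since $E'=_0y$ implies $E'[B_i/y]\red B_i$. If $E$ is stable in $\cP$, then so is every term related by $\approx$ to $F_iE=_0\bO_\nx[S,[\tau_i,E]]$, by (R2) and (R4). Hence $(F_i^ry)\bI^{\sim m}$ is stable in $\cP$ for all $r\ge1$ and $m\ge0$.

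Now consider a closed $X\approx B_i$. By Lemma~\ref{lem:unfold}, some $X\bI^{\sim m'}$ reduces to $E[B_i/y]$, where $E=_0(F_i^ry)\bI^{\sim m}$ and $r\ge1$. So $E[B_i/y]\in\cP$ has a strict derivation, ending with (R1) or (R4). The same last rule applies to $X$, because $E[B_i/y]\lead Y$ implies $X\lead Y$. This argument covers $E'[B_i/y]$ for every $E'=_0X$, so $X$ is stable in $\cP$.

By induction on derivations, every member of one of the sets is stable in it.
\end{proof}

\begin{prop}\label{prop:trace}
If $X\in\Lamo$ and $X=_\alpha B_i$, then $X\in\cP$.
\end{prop}
\begin{proof}
Since $B_i\in\cP$, it suffices to prove, by induction on $\gamma\le\alpha$, that all the sets of Definition~\ref{def:paths} are closed under $=_\gamma$. Let $(U,V)$ be a $\gamma$-pair and let $C(U)$ belong to one of them. By Lemma~\ref{lem:strict} there is a strict derivation of this. We show by a second induction, on its height and for all $C$ at once, that $C(V)$ belongs to the same set. We distinguish cases on the last rule.

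(R1) Lemma~\ref{lem:transfer} gives $C(V)\approx_{<\gamma}B_i$. The first induction hypothesis yields $C(V)\in\cP$.

(R2) Apply the second induction hypothesis to $(C)_2$.

(R3) We have $C(U)\lead\bO_\sh t$. Lemma~\ref{lem:transfer} gives $C_1$ with $C_1(U)\red t$ and $C(V)\approx_{<\gamma}\bO_\sh\,C_1(V)$. The term $(C_1(U)\cell l)_2$ reduces to $(t\cell l)_2$, so it lies in $\cP_n$ by a strict derivation of smaller height. The second induction hypothesis gives $(C_1(V)\cell l)_2\in\cP_n$. Moreover,
\[
(C_1(V)\cell l)_1=_\gamma(t\cell l)_1=_\alpha h_n.
\]
Hence $\bO_\sh\,C_1(V)\in\cP_{n+1}$, and the first induction hypothesis yields $C(V)\in\cP_{n+1}$.

(R4) We have $C(U)\lead\bO_\nx s$. In the same way we obtain $C(V)\approx_{<\gamma}\bO_\nx\,C_1(V)$ with $(C_1(V))_2\in\cP_n$ and $(C_1(V))_1=_\alpha S_n$. Hence $C(V)\in\cP$.
\end{proof}

\subsection{The Fixed Points are Distinct}

\begin{prop}\label{prop:distinct}
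Let $0<i<k$, and let
\[
\cN=\{B_j : j\ne i\}\cup\{M_n : g_n=_\lo h_n\}.
\]
Then $B_i\ne_\lo N$ for every $N\in\cN$.
\end{prop}
\begin{proof}
Suppose otherwise. Let $\alpha$ be least such that $B_i=_\alpha N^*$ for some $N^*\in\cN$.

We first check that $\alpha>0$. If $M_n$ has a true guard, then $\rk{M_n=B_i}>\rho_n\ge0$ by Lemma~\ref{lem:table}(i). By the same lemma, no guard holds at level $0$. So if $B_i=_0B_j$, then~\eqref{eq:B} and Proposition~\ref{prop:kernel} give $[\tau_i,B_i]=_0[\tau_j,B_j]$, and $i=j$ by~\eqref{eq:tags}.

Let $\cN'$ be the set of those $N\in\cN$ such that $N=_{<\alpha}\Xi S[\tau_j,N]$ for some $j<k$. By~\eqref{eq:B} and Lemma~\ref{lem:table}(i), this set contains:
\begin{itemize}
\item every $B_j$ with $j\ne i$, and in particular $B_0$;
\item every $M_n$ such that $g_n=_\alpha h_n$, since then $\rho_n<\alpha$;
\item the term $N^*$, since if $N^*$ is some $M_n$ with a true guard, then $\rho_n<\rk{M_n=B_i}\le\alpha$.
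\end{itemize}
Define
\begin{align*}
\cA&=\{X\in\Lamo : X=_{<\alpha}N\text{ for some }N\in\cN'\},\\
\cA_n&=\{X\in\Lamo : X=_{<\alpha}D_n[\tau_j,N]\text{ for some }N\in\cN'\text{ and }j<k\}.
\end{align*}
We claim that, for closed $t$,
\begin{equation}\label{eq:down}
X\in\cA_{n+1},\quad X\approx\bO_\sh t\quad\text{and}\quad(t\cell l)_1=_\alpha h_n\qquad\text{imply}\qquad(t\cell l)_2\in\cA_n.
\end{equation}
Indeed, by~\eqref{eq:run} we have $\bO_\sh t\approx_{<\alpha}\bO_\sh\,\Tape(e_n,D_n[\tau_j,N])$ with $N\in\cN'$. By Proposition~\ref{prop:orbit} and~\eqref{eq:shift}, the cell $t\cell l$ is equal in $\cT_{<\alpha}$ to a cell of the latter tape, that is, to one of
\[
[h_n,D_n[\tau_j,N]],\qquad[g_n,D_n[\tau_0,B_0]],\qquad[g_n,D_n[\tau_0,M_n]].
\]
In the first two cases the conclusion is immediate. In the third, the hypothesis on the tag gives $g_n=_\alpha h_n$, so $M_n\in\cN'$. This proves~\eqref{eq:down}.

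Take the sets of Definition~\ref{def:paths} for these $i$ and $\alpha$. We show by induction on derivations that no member of $\cP$ lies in $\cA$, and that no member of $\cP_n$ lies in $\cA_n$.

(R1) Suppose that $X\approx B_i$ and $X=_{<\alpha}N\in\cN'$. In $\cT_{<\alpha}$, both $B_i$ and $N$ are equal to closed terms of the form $\bO_\nx s$. So Proposition~\ref{prop:orbit} improves $B_i\approx_{<\alpha}N$ to $B_i=_{<\alpha}N$. This contradicts the minimality of $\alpha$.

(R2) If $X\in\cA_0$, then $(X)_2\in\cA$, against the induction hypothesis.

(R3) If $X\in\cA_{n+1}$, then~\eqref{eq:down} contradicts the induction hypothesis.

(R4) Suppose that $X\in\cA$, $X\approx\bO_\nx s$ and $(s)_1=_\alpha S_n$. By Proposition~\ref{prop:orbit} and~\eqref{eq:run}, there are $r,m,j$ and $N\in\cN'$ such that
\[
\nx^rs=_{<\alpha}[S_m,D_m[\tau_j,N]].
\]
By Lemma~\ref{lem:step}, $(\nx^rs)_1=_\alpha S_{n+r}$. Therefore $m=n+r$ and $(\nx^rs)_2\in\cA_{n+r}$. For each $r'<r$, Lemma~\ref{lem:step} and~\eqref{eq:down} show that $(\nx^{r'+1}s)_2\in\cA_{n+r'+1}$ implies $(\nx^{r'}s)_2\in\cA_{n+r'}$. Hence $(s)_2\in\cA_n$, against the induction hypothesis.

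Thus $\cP\cap\cA=\emptyset$. But $N^*\in\cA$, and $N^*\in\cP$ by Proposition~\ref{prop:trace}. This is the required contradiction.
\end{proof}

\begin{thm}\label{thm:fix}
For every $k\ge1$, some combinator has exactly $k$ fixed points in $\lo$. In particular, $\lo$ does not have the fixed point property.
\end{thm}
\begin{proof}
For $k=1$ take $\bK\bI$. For $k\ge2$ take $F_0$, and combine Corollary~\ref{cor:atmost} with Proposition~\ref{prop:distinct}.
\end{proof}

\section{Conclusion}

In $\lo$, the possible numbers of fixed points of a combinator are exactly $1,2,3,\dots,\aleph_0$, and the same is true of the possible numbers of values. The table below places these results among the earlier ones.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}\toprule
Theory & Range property & Fixed point property\\\midrule
$\blam$, $\blam\eta$ & holds~\cite{Bare} & not decided here\\
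$\lo$ & fails (Theorem~\ref{thm:two}) & fails (Theorem~\ref{thm:fix})\\
$\cH$ & fails~\cite{Pol12} & fails~\cite{MPSS19}\\
consistent $\cT\supseteq\cB$ & holds~\cite{Bare} & fails~\cite{MPSS19}\\\bottomrule
\end{tabular}
\end{center}

The $\omega$-rule enters the proof of Theorem~\ref{thm:fix} in two ways. It provides guards that can express a comparison of ranks. It also provides a well-ordered chain of \lam-theories along which an identification can be postponed. Pure $\beta$-conversion has no proper sub-\lam-theory, which is why the argument does not apply to it.

\end{document}
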